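\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Field asymptotics for the Maxwell system]{Field asymptotics for the Maxwell system in the presence of nearly touching perfect conductors at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular part of a time-harmonic electromagnetic wave between nearly touching perfect conductors in $\R^3$. The frequency is any fixed positive number. The conductors are smooth and have nondegenerate contacts, but their number and shapes are otherwise arbitrary. We obtain asymptotic formulas for both fields, with coefficients given by a matrix attached to the touching configuration. For almost every incident plane wave, the electric field in a gap of width $\ve$ has exact order $(\ve|\ln\ve|)^{-1}$ and the magnetic field has exact order $(\sqrt\ve|\ln\ve|)^{-1}$. The second rate exceeds the magnetostatic one.
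\end{abstract}

\maketitle

\section{Introduction and principal results}

\subsection{Background}
An electromagnetic wave can be strongly amplified in the narrow gap between two conductors. The subject of this paper is the size and shape of this amplification for the full Maxwell system in three dimensions, as the width $\ve$ of the gap tends to zero.

At zero frequency the two fields decouple, and both are well understood. The electric field is governed by the perfect conductivity problem, whose study goes back to Keller \cite{K}. Its blow-up rate is $\ve^{-1/2}$ in dimension two \cite{AKL,BLY1} and $(\ve|\ln\ve|)^{-1}$ in dimension three \cite{BLY1,LiY}. Asymptotic formulas were found by Kang, Lim and Yun \cite{KLY} for balls and by Li, Li and Yang \cite{LLY} for general shapes. The magnetic field is governed by the insulated conductivity problem. Bao, Li and Yin \cite{BLY2} bounded it by $\ve^{-1/2}$, and Li and Yang \cite{LY} improved this by a positive power of $\ve$ in dimensions at least three. Dong, Li and Yang \cite{DLY} obtained the optimal rate, which is $\ve^{(\sqrt2-2)/2}$ for two balls in $\R^3$. We refer to \cite{DY} for a survey.

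There is a parallel theory in elastostatics; see \cite{BLL} for rigid inclusions and \cite{LZ} for recent work on cavities and finite stiffness. For two rigid inclusions, Hao and Zhao \cite{HZ} split the solution into finitely many singular modes and a regular part. They kept the whole linear system for the coefficients, identified its bounded entries with integrals over the touching configuration, and read off the blow-up factors from Cramer's rule.

For waves, the results known to us concern low frequencies or subwavelength resonances; see \cite{DFL} for a two-dimensional electromagnetic model, \cite{ADY} for acoustics and \cite{LXY} for elasticity. The closest work is that of Deng, Liu and Zhu \cite{DLZ}. They expand the Maxwell system for two inclusions of high permittivity in powers of a small frequency. For balls, they show that the leading term of the electric field has order $(\ve|\ln\ve|)^{-1}$ and that the next term is bounded. To our knowledge, the blow-up rate of neither field was known at a general fixed frequency, even for two perfectly conducting balls.

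We settle this problem for perfect conductors by carrying the scheme of \cite{HZ} over to the Maxwell system. Three obstacles have to be removed. First, there is no electric potential, and hence no boundary constant to serve as an unknown. We use instead the voltage across the narrowest part of each gap. Second, the problem is not coercive and the limiting domain has cusps. A Hardy inequality for the voltage gives solvability with bounds independent of $\ve$. Third, the singular electric field is a source for the magnetic field, so the two must be estimated together.

Let $D_1^*,\dots,D_N^*\subset\R^3$ be disjoint bounded open sets with $C^\infty$ boundaries, and let $D^*$ be their union. We assume the following.
\begin{enumerate}
\item[\bf(H1)] The set $\Omega^*:=\R^3\setminus\overline{D^*}$ is connected, and the closures of different $D_i^*$ meet only at finitely many points $p_1,\dots,p_M$, $M\ge1$.
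\item[\bf(H2)] When the two surfaces through $p_m$ are written as graphs over their common tangent plane, the upper graph minus the lower one has a positive definite Hessian at $p_m$.
\end{enumerate}
Fix an open ball $B\supset\overline{D^*}$. Let $\mathcal R_i$ be rigid motions with $|\mathcal R_ix-x|\le\ve$ on $B$, such that the conductors $D_i:=\mathcal R_iD_i^*$ have disjoint closures. Put $D:=\bigcup_iD_i$ and $\Omega:=\R^3\setminus\overline D$. Given $k>0$ and an entire solution $(E^{\rm in},H^{\rm in})$ of the Maxwell system, we consider
\begin{equation}\label{max}
\begin{cases}
\curl E=ikH,\quad\curl H=-ikE&\text{in }\Omega,\\
\nu\times E=0&\text{on }\partial\Omega,\\
(H-H^{\rm in})\times\hat x-(E-E^{\rm in})=o(|x|^{-1})&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\nu$ is the unit normal and $\hat x=x/|x|$.

By (H2) and the implicit function theorem, the two surfaces near $p_m$ are joined by a unique common normal segment, of length $\ve_m\in(0,C\ve]$. The widths $\ve_m$ need not be comparable with one another. We use positively oriented coordinates $x=(x',x_3)$ in which this segment runs from $0$ to $\ve_me_3$; the frame is taken within $O(\ve)$ of a fixed frame at $p_m$. For a small fixed $R$, the cylinders $\{|x'|<4R,\ |x_3|<4R\}$ are disjoint and compactly contained in $B$, and the $m$-th one meets $\Omega$ in $\Omega^m_{4R}$, where
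\[
\Omega^m_s(z'):=\{h_2(x')<x_3<\ve_m+h_1(x'),\ |x'-z'|<s\},\qquad\Omega_s^m:=\Omega_s^m(0').
\]
Here $h_j(0')=0$ and $\nabla h_j(0')=0$. Let $q_m$ be the quadratic Taylor polynomial of $h_1-h_2$ at $0'$. Then
\begin{equation}\label{delta}
\delta(x'):=\ve_m+h_1(x')-h_2(x')=\ve_m+q_m(x')+O(|x'|^3)\asymp\ve_m+|x'|^2 .
\end{equation}
Fix a smooth radial cutoff $\eta(x')$, equal to $1$ for $|x'|\le R$ and to $0$ for $|x'|\ge2R$. The Keller-type function of the gap and the associated field are
\[
v_m:=\frac{x_3-h_2(x')}{\delta(x')},\qquad\Theta_m:=\eta\nabla v_m\quad\text{in }\Omega^m_{4R},
\]
with $\Theta_m:=0$ elsewhere. A star marks the same objects for the touching configuration, where $\ve_m=0$. Note that $\|h_j-h_j^*\|_{C^3}\le C\ve$.

We write $B_s'$ for the disc $\{|x'|<s\}$, and drop the index $m$ when one gap is fixed. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $k$, the touching configuration, $B$, $R$, $\eta$ and a bound for $\|E^{\rm in}\|_{H(\curl;2B)}$.

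\subsection{Main results}
Let $\|\cdot\|$ be the norm of $H(\curl;B)$. We extend $F\in H(\curl;B)$ outside $B$ by the outgoing solution of $\curl\curl F=k^2F$ with the same tangential trace. We write $F_\infty$ for the far-field pattern of this extension, and $\mathcal NF$ for its exterior trace $\nu\times\curl F$ on $\partial B$. With the bilinear duality $\langle\cdot,\cdot\rangle$ on $\partial B$, set
\begin{align*}
a(F,G)&:=\int_B(\curl F\cdot\curl G-k^2F\cdot G)+\langle\mathcal NF,G\rangle,\\
\ell(G)&:=\langle\mathcal NE^{\rm in}-\nu\times\curl E^{\rm in},G\rangle,
\end{align*}
and $X:=\{F\in H(\curl;B):F=0\text{ in }D\}$.

Let $E_m^*$ be the outgoing solution of
\begin{equation}\label{Estar}
\curl\curl E_m^*=k^2E_m^*\ \text{ in }\Omega^*,\qquad E_m^*-\Theta_m^*\in X^* .
\end{equation}
It is the field radiated by the touching conductors when a unit voltage is applied at $p_m$, and it is not square integrable. Let $a_s$ be the form $a$ with the part $\{q^*(x')<s\}$ of every gap omitted from the integral. Put $\kappa_m:=(\det\nabla^2q_m)^{1/2}$ and
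\begin{equation}\label{astar}
a^*_{mn}:=\lim_{s\to0}\Big(-\frac{a_s(E_m^*,E_n^*)}{k^2}-\mathbf 1_{m=n}\frac{2\pi|\ln s|}{\kappa_m^*}\Big),\qquad b_m^*:=-\frac{\ell(E_m^*)}{k^2}.
\end{equation}
We show in Section \ref{S4} that \eqref{Estar} has a unique solution and that these limits exist. The gap capacitances and the blow-up factor matrix are
\[
\mathcal C_m:=\frac{2\pi|\ln\ve_m|}{\kappa_m},\qquad\mathbb F:=\operatorname{diag}(\mathcal C_1,\dots,\mathcal C_M)+(a^*_{mn}).
\]
Let $\mathbb F^m$ be $\mathbb F$ with its $m$-th column replaced by $b^*=(b_1^*,\dots,b_M^*)^T$.

Our first result describes the electric field.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H2)} and let $k>0$. There is $\beta>0$ such that, for all sufficiently small $\ve$, the solution of \eqref{max} satisfies
\[
E=V_m\nabla v_m+O(1)\quad\text{in }\Omega_R^m,\qquad m=1,\dots,M,
\]
with constants
\begin{equation}\label{V}
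V_m=\frac{\det\mathbb F^m}{\det\mathbb F}+\frac{O(\ve^\beta)}{|\ln\ve_m|}.
\end{equation}
In the rest of $B\cap\Omega$, both $E$ and $H$ are $O(1)$.
\end{theorem}

\begin{remark}
Formula \eqref{V} sums the logarithmic corrections of all orders. It justifies the circuit picture of antenna theory \cite{SF}, in which a narrow gap acts as a lumped capacitor connected to the rest of the structure.
\end{remark}

For the magnetic field we need a profile. Let $\mathcal H_m:\R^2\to\R^2$ solve
\begin{equation}\label{prof}
\partial_1\mathcal H^2-\partial_2\mathcal H^1=\frac1{1+q_m},\quad\dv\big((1+q_m)\mathcal H\big)=0,\quad|\mathcal H(y)|\le C\frac{\ln(2+|y|)}{1+|y|}.
\end{equation}
This problem has exactly one solution, by Lemma \ref{Lprof} below.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, there is $\alpha\in(0,1)$, independent of $\ve$, such that
\[
H=-\frac{ikV_m}{\sqrt{\ve_m}}\Big(\mathcal H_m\Big(\frac{x'}{\sqrt{\ve_m}}\Big),0\Big)+O\big(\delta^{\frac{\alpha-1}2}\big)\quad\text{in }\Omega_R^m .
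\]
\end{theorem}

The blow-up factors are generically nonzero, so these formulas give the optimal rates.

\begin{corollary}\label{Cor}
In the setting of Theorem \ref{T1},
\[
\sup_{\Omega^m_R}|E|=\frac{\kappa_m}{2\pi}\,\frac{|b_m^*|+O(|\ln\ve|^{-1})}{\ve_m|\ln\ve_m|},\qquad
\sup_{\Omega^m_R}|H|=\frac{k\kappa_m\|\mathcal H_m\|_\infty}{2\pi}\,\frac{|b_m^*|+O(|\ln\ve|^{-1})}{\sqrt{\ve_m}\,|\ln\ve_m|},
\]
where $c\le\|\mathcal H_m\|_\infty\le C$. If $E^{\rm in}=p\,e^{ik\theta\cdot x}$ with $(\theta,p)$ an orthonormal pair, then
\begin{equation}\label{far}
b_m^*=-4\pi k^{-2}\,p\cdot E^*_{m,\infty}(-\theta).
\end{equation}
For every $k>0$, all the $b_m^*$ are nonzero when $(\theta,p)$ lies outside a closed set of measure zero.
\end{corollary}

\begin{remark}
By \cite{LY}, a static magnetic field in the same gap is $O(\ve_m^{-1/2+c})$. The static model therefore predicts the wrong magnetic blow-up rate at every positive frequency. The dominant field is induced by the displacement current in the gap. We do not claim uniformity as $k\to0$ or $k\to\infty$, and we have not optimized the remainder exponents $\alpha$ and $\beta$.
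\end{remark}

Section \ref{S2} contains the decomposition of $E$ and the pointwise analysis of a single gap. In Section \ref{S3} we deduce the main results from an expansion of the voltages, which is proved in Section \ref{S4}. Section \ref{S5} treats two balls. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminary}\label{S2}

\subsection{Properties of the form $a$ and of the space $X$}
We use the following standard facts \cite{CK,Mo}. The outgoing extension is continuous from $H(\curl;B)$ into $H_{\rm loc}(\curl;\R^3)$. The form $a$ is bounded and symmetric, and
\begin{equation}\label{im}
\operatorname{Im}a(F,\overline F)=-k\|F_\infty\|^2_{L^2(S^2)} .
\end{equation}
The pattern $F_\infty$ is analytic, and $F_\infty=0$ forces $F=0$ outside $B$ (Rellich's lemma). For compactly supported $G\in H(\curl;\R^3)$,
\begin{equation}\label{whole}
a(F,G)=\int_{\R^3}(\curl F\cdot\curl G-k^2F\cdot G).
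\end{equation}
Problem \eqref{max} is equivalent to finding $E\in X$ with $a(E,\cdot)=\ell$ on $X$, and its solutions are smooth up to $\partial\Omega$.

Now fix a gap, allowing $\ve_m=0$. Since $|\nabla h_j|\le C\delta^{1/2}$, we have
\begin{equation}\label{v}
\partial_3v=\delta^{-1},\qquad|\nabla_{x'}v|\le C\delta^{-1/2},\qquad|\nabla_{x'}^2v|+|\Delta v|\le C\delta^{-1}.
\end{equation}
The \emph{voltage} of $F\in X$ is
\[
V_F(x'):=\int_{h_2(x')}^{\ve_m+h_1(x')}F_3\,dx_3 .
\]
If $\ve_m>0$, let $\lambda_m(F)$ be the mean of $V_F$ over $B'_{\sqrt{\ve_m}}$, and define
\[
X_0:=\{F\in X:\lambda_1(F)=\dots=\lambda_M(F)=0\}.
\]
For the touching configuration, $X_0$ stands for all of $X^*$. We write $\|F\|_A$ for the $H(\curl)$ norm on a set $A$. Radii denoted by $s$ are always positive.

\begin{lemma}\label{Lsplit}
In each gap, every $F\in X$ can be written as
\[
F=\nabla\varphi+Y,\qquad Y=V_F\nabla v+G,
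\]
where $\varphi$ vanishes on both conductors and, on almost every vertical segment,
\begin{equation}\label{fibre}
|\nabla V_F|+|G|\le C\int|\curl F|\,dx_3,\qquad\int|\varphi|^2dx_3\le\delta^2\int|F|^2dx_3 .
\end{equation}
If $F\in X_0$ and $\sqrt{\ve_m}\le s\le4R$, then
\begin{equation}\label{hardy}
\|\delta^{-1}V_F\|_{L^2(B_s')}+\|\delta^{-1/2}Y\|_{L^2(\Omega_s)}\le C\|\curl F\|_{L^2(\Omega_s)} .
\end{equation}
\end{lemma}

\begin{proof}
We work in the cylinder containing the gap, and recall that $F=0$ in the conductors. Put
\[
P:=\int_{-4R}^{x_3}F_3,\qquad g_j:=\int_{-4R}^{x_3}(\partial_3F_j-\partial_jF_3),\quad j=1,2.
\]
Then $\nabla P=F-(g,0)$ in distributions, so $P\in H^1$. Moreover $P=0$ in the lower conductor and $P=V_F$ in the upper one, where consequently $\nabla V_F=-g$. Take $\varphi:=P-vV_F$ and $G:=(g+v\nabla V_F,0)$. Since $\partial_3\varphi$ is $F_3$ minus its vertical mean, \eqref{fibre} follows.

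Write $V=V_F$ and $r=|x'|$. By \eqref{v} and \eqref{fibre}, estimate \eqref{hardy} reduces to
\[
\int_{B_s'}\delta^{-2}|V|^2\le C\int_{B_s'}\delta^{-1}|\nabla V|^2 .
\]
Integrating $|V|^2$ against $\dv(x'/r^4)=-2/r^4$ and using Young's inequality, we get
\begin{equation}\label{ann}
\int_{r_0<r<s}\frac{|V|^2}{r^4}\le\frac1{r_0^3}\int_{r=r_0}|V|^2+\int_{r_0<r<s}\frac{|\nabla V|^2}{r^2}.
\end{equation}
If $\ve_m>0$, take $r_0=\sqrt{\ve_m}$. As $V$ has mean zero on $B'_{r_0}$, the Poincar\'e and trace inequalities bound both $r_0^{-4}\int_{B'_{r_0}}|V|^2$ and the boundary term by $Cr_0^{-2}\int_{B'_{r_0}}|\nabla V|^2$. This proves the claim.

If $\ve_m=0$, then $\int r^{-2}(|V|^2+|\nabla V|^2)\,dx'\le C\|F\|^2$. Hence $V\to0$ at the origin along almost every ray. The Cauchy--Schwarz inequality on rays then bounds the boundary term in \eqref{ann} by $\int_{B'_{r_0}}r^{-2}|\nabla V|^2$, and we let $r_0\to0$.
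\end{proof}

The function $\varphi$, extended by zero into the conductors, belongs to $H^1$ of the cylinder. When $\ve_m=0$ this uses \eqref{hardy} and the fact that the line $x'=0$ is removable for $H^1$.

Let $\chi_s(x')$ be a cutoff with $0\le\chi_s\le1$, $\chi_s=1$ on $B_s'$, $\chi_s=0$ off $B'_{2s}$ and $|\nabla\chi_s|\le2/s$. For $F\in X_0$ and $\sqrt{\ve_m}\le s\le R$, the fields $\chi_sY$ and $\nabla(\chi_s\varphi)$ have voltages $\chi_sV_F$ and $0$, so they belong to $X_0$. Their sum $\Pi^m_sF=\chi_sF+\varphi\nabla\chi_s$ has curl equal to $\chi_s\curl F+\nabla\chi_s\times Y$. Lemma \ref{Lsplit} therefore gives
\begin{equation}\label{cut}
\Pi_s^mF=F\ \text{ in }\Omega^m_s,\qquad\Pi^m_sF=0\ \text{ off }\Omega^m_{2s},\qquad\|\Pi^m_sF\|\le C\|F\|_{\Omega^m_{2s}} .
\end{equation}

\subsection{Solution decomposition}
For both configurations, define
\[
\ell_m(F):=\int_{\Omega^m_{2R}}\big((\nabla\eta\times\nabla v)\cdot\curl F-k^2\eta\,\nabla_{x'}v\cdot F'\big)-k^2\int_{B'_{2R}}\frac{\eta V_F}{\delta}\,dx',
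\]
where $F'=(F_1,F_2)$. When $\ve_m>0$, we have $\Theta_m\in X$, $\lambda_n(\Theta_m)=\mathbf 1_{m=n}$ and $\ell_m=a(\Theta_m,\cdot)$. Although $\|\Theta_m\|^2\asymp|\ln\ve_m|$, estimates \eqref{v} and \eqref{hardy} show that for $F\in X_0$,
\begin{equation}\label{ellm}
|\ell_m(F)|\le C\|F\|,\qquad\text{and}\quad|\ell_m(F)|\le Cs\|F\|\ \text{ if }F=0\text{ in }\Omega^m_{2R}\setminus\Omega^m_s,
\end{equation}
where $\sqrt{\ve_m}\le s\le R$. The next result is proved in Section \ref{S4}.

\begin{proposition}\label{Pstab}
For the touching configuration, and for all sufficiently small $\ve$, the map $W\mapsto a(W,\cdot)$ is an isomorphism of $X_0$ onto its dual. The norm of its inverse is at most $C$.
\end{proposition}

Define $W_0,\dots,W_M\in X_0$ by
\[
a(W_0,\cdot)=\ell,\qquad a(W_m,\cdot)=-\ell_m\qquad\text{on }X_0,
\]
and put $E_m:=\Theta_m+W_m$. Then $\|W_m\|\le C$ for $0\le m\le M$. For separated conductors, $a(E_m,\cdot)=0$ on $X_0$, and $X$ is the direct sum of $X_0$ and the span of the $E_m$. Thus $E$ solves \eqref{max} if and only if
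\begin{equation}\label{dec}
E=W_0+\sum_{m=1}^MV_mE_m,\qquad\sum_{n=1}^Ma_{mn}V_n=b_m\quad(1\le m\le M),
\end{equation}
where
\[
V_m=\lambda_m(E),\qquad a_{mn}:=-k^{-2}a(E_m,E_n),\qquad b_m:=-k^{-2}\ell(E_m).
\]

\subsection{A general boundary value problem}
We now study an arbitrary solution in one gap with small $\ve_m>0$.

\begin{theorem}\label{Tloc}
Let $(E,H)$ be smooth in $\overline{\Omega_{4R}}$ and solve the Maxwell system there, with $\nu\times E=0$ on the two conductors. Put $V=\lambda_m(E)$ and suppose that
\[
\|E\|_{L^2(\Omega_{4R})}+\|H\|_{L^2(\Omega_{4R})}+|V|\,|\ln\ve_m|\le1 .
\]
Let $\mathbf h(x'):=-ikV\ve_m^{-1/2}\mathcal H_m(x'/\sqrt{\ve_m})$. Then in $\Omega_R$,
\[
|E-V\nabla v|\le C,\qquad|H-(\mathbf h,0)|\le C\delta^{\frac{\alpha-1}2}.
\]
\end{theorem}

The proof rests on three lemmas, which are proved in the Appendix.

\begin{lemma}\label{Lreg}
Let $x\in B\cap\Omega$ and $0<t\le c$, and suppose that $B_t(x)$ meets at most one $\overline{D_i}$. Put $A=B_t(x)\cap\Omega$. If $F$ is smooth in $\overline A$, and $\nu\times F=0$ or $\nu\cdot F=0$ on $B_t(x)\cap\partial\Omega$, then
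\[
|F(x)|\le Ct^{-3/2}\|F\|_{L^2(A)}+Ct\big(\|\dv F\|_{L^\infty(A)}+\|\curl F\|_{L^\infty(A)}\big).
\]
A smooth solution of the Maxwell system in $A$ with $\nu\times E=0$ on $B_t(x)\cap\partial\Omega$ satisfies $|(E,H)(x)|\le Ct^{-3/2}\|(E,H)\|_{L^2(A)}$.
\end{lemma}

The second lemma is used in two settings:
\begin{enumerate}
\item[(a)] $U_s=\Omega_s$, $d\mu=dx$, and radii in $[\sqrt{\ve_m},2R]$;
\item[(b)] $U_s=B_s'$, $d\mu=(1+q)\,dx'$, and radii in $[1,\infty)$.
\end{enumerate}
In both, $\mu(U_s)\asymp s^4$. Put $\omega(Z;s):=s^{-1}\|Z\|_{L^2(U_s,\mu)}$. We call $Z$ \emph{solenoidal} in $U_S$ if $\int Z\cdot\nabla\psi\,d\mu=0$ for all $\psi\in H^1(U_S)$ vanishing on $|x'|=S$.

\begin{lemma}\label{Losc}
There is $\alpha\in(0,1)$ such that, if $Z=\nabla w+K$ is solenoidal in $U_S$, with $w\in H^1$ and $K\in L^2$, then for $s\le S$,
\[
\omega(Z;s)\le C(s/S)^\alpha\omega(Z;S)+C\sup_{s\le t\le S}(s/t)^\alpha\omega(K;t).
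\]
\end{lemma}

\begin{lemma}\label{Lprof}
Problem \eqref{prof} has a unique solution. It satisfies $\|\mathcal H\|_\infty\ge c$ and $|\nabla\mathcal H(y)|\le C(1+|y|)^{-2}\ln(2+|y|)$. If $q$ is radial, then $\mathcal H=y^\perp\ln(1+q)/(2q)$, where $y^\perp=(-y_2,y_1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tloc}]
Set
\[
\Lambda:=1+\sup_{\Omega_{3R}}\delta^{1/2}|H|<\infty .
\]
We prove both estimates with $C\Lambda$ in place of $C$, and then bound $\Lambda$. Lemma \ref{Lreg} with $t=c\delta$ gives
\begin{equation}\label{crude}
|E|+|H|\le C\delta^{-3/2}\quad\text{in }\Omega_{3R}.
\end{equation}
So we only need to consider points $z$ at which $d:=\delta(z')$ is below a small fixed constant. Since $\sqrt\delta$ is uniformly Lipschitz, there is $c_1>0$ such that $\delta\asymp d$ in $\Omega_r(z')$, where $r:=c_1\sqrt d$.

\smallskip
{\bf Step 1.} We claim that
\begin{equation}\label{step1}
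|E-V\nabla v|\le C\Lambda\quad\text{in }\Omega_{2R}.
\end{equation}
Apply Lemma \ref{Lsplit}, whose proof is local, to $E$. By \eqref{fibre}, $|\nabla V_E|+|G|\le C\Lambda\delta^{1/2}$. As $V$ is the mean of $V_E$ over $B'_{\sqrt{\ve_m}}$, it follows that $|V_E-V|\le C\Lambda\delta$. Hence
\[
E-V\nabla v=\nabla\varphi+\widetilde Y,\qquad|\widetilde Y|\le C\Lambda .
\]
Since $\dv E=0$, we have $\Delta\varphi=-V\Delta v-\dv\widetilde Y$, with $\varphi=0$ on the conductors.

We use the energy iteration of \cite{LLBY,BLL}. Put $I(t):=\int_{\Omega_t(z')}|\nabla\varphi|^2$. For $d\le t<s\le r$, test the equation with $\psi^2\overline\varphi$, where $\psi(x')$ is a cutoff between the radii $t$ and $s$. By \eqref{v} and the Poincar\'e inequality on vertical segments,
\[
I(t)\le\Big(\frac{C_0d}{s-t}\Big)^2I(s)+C\Lambda^2s^2d .
\]
With $t_j=d+2C_0jd$ this reads $I(t_j)\le\frac14I(t_{j+1})+C\Lambda^2(j+1)^2d^3$. We may iterate at least $cd^{-1/2}$ times, and $I(r)\le C\Lambda^2$. Therefore $I(d)\le C\Lambda^2d^3$.

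The field $E-V\nabla v$ has zero tangential trace, divergence $O(d^{-1})$ and curl $O(\Lambda d^{-1/2})$ near $z$. Lemma \ref{Lreg} with $t=cd$ now gives \eqref{step1}.

\smallskip
{\bf Step 2.} We estimate the magnetic remainder in the mean. Since $|V|\le|\ln\ve_m|^{-1}$, Lemma \ref{Lprof} gives $|\mathbf h|+\delta^{1/2}|\nabla\mathbf h|\le C\delta^{-1/2}$. The planar field $\mathbf j:=(\ve_m+q)\mathbf h$ is divergence free. Hence
\[
\widetilde H:=(\mathbf j\,\partial_3v,\,-\mathbf j\cdot\nabla_{x'}v)
\]
is divergence free and orthogonal to $\nabla v$. By \eqref{delta} and \eqref{v}, $|\widetilde H-(\mathbf h,0)|\le C$ and $|\nabla\widetilde H|\le C/\delta$.

Put $Z:=H-\widetilde H$ and $Z^0:=H-(\mathbf h,0)$. The condition $\nu\times E=0$ implies $\nu\cdot H=0$. So $\dv Z=0$, and $\nu\cdot Z=0$ on the conductors. Also $\curl Z^0=-ik\big(E-Ve_3/(\ve_m+q)\big)$. By \eqref{step1}, in $\Omega_{2R}$ we have
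\begin{equation}\label{Z}
|Z-Z^0|\le C,\qquad|\curl Z^0|\le C\Lambda\delta^{-1/2},\qquad|\curl Z|\le C\Lambda\delta^{-1}.
\end{equation}

Let $\gamma(x')=(x',h_2(x'))$. Let $w(x)$ be the line integral of $Z^0$ along the curve $t\mapsto\gamma(tx')$, $0\le t\le1$, followed by the vertical segment from $\gamma(x')$ to $x$. Differentiating, as in the proof of the Poincar\'e lemma, gives
\[
|Z^0-\nabla w|(x)\le C|x'|\int_0^1t\,|\curl Z^0(\gamma(tx'))|\,dt+C\int_{h_2(x')}^{x_3}|\curl Z^0|\le C\Lambda .
\]
Thus $Z=\nabla w+K$ with $\omega(K;t)\le C\Lambda t$. Lemma \ref{Losc} yields
\begin{equation}\label{step2}
\omega(Z;s)\le C\Lambda s^\alpha,\qquad\sqrt{\ve_m}\le s\le2R .
\end{equation}

\smallskip
{\bf Step 3.} We claim that
\begin{equation}\label{step3}
|Z|\le C\Lambda\delta^{\frac{\alpha-1}2}\quad\text{in }\Omega_R .
\end{equation}
We must pass from the scale $r$ to the scale $d$. As in \cite{BLY2}, we flatten the gap and reflect. The map $y=(x'-z',\,d\,v(x))$ sends $\Omega_r(z')$ onto $B_r'\times(0,d)$. Its Jacobian matrix $J$ and the inverse of $J$ are bounded, and $|J-\mathrm{Id}|\le C(|y'|/r+r)$. Consider
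\[
f:=J^{-T}Z^0,\qquad\hat f:=(\det J)^{-1}JZ
\]
as functions of $y$. Extend them to $B_r'\times\R$ by repeated reflection, evenly in the first two components and oddly in the third. The tangential components of $f$ are continuous across the planes of reflection, and the normal component of $\hat f$ vanishes there. Hence, in distributions,
\[
|\curl f|\le C\Lambda/r,\qquad\dv\hat f=0,\qquad|f-\hat f|\le C(|y'|/r+r)|f|+C .
\]

For $t\le r$, let $\mathcal M(t)$ be the root mean square of $f$ on $B_t(0)$, and $\mathcal O(t)$ that of $f$ minus its mean on $B_t(0)$. We have $\Delta f=\nabla\dv(f-\hat f)-\curl\curl f$. So, with $\Delta^{-1}$ the Newtonian potential, $f$ differs from a harmonic field in $B_t(0)$ by
\[
\nabla\dv\Delta^{-1}\big((f-\hat f)\mathbf 1_{B_t}\big)-\curl\Delta^{-1}\big((\curl f)\mathbf 1_{B_t}\big).
\]
The first operator is bounded on $L^2$, and the second term is $O(t\Lambda/r)$. The interior gradient estimate for harmonic functions then gives, for a small fixed $\tau\in(0,1)$,
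\[
\mathcal O(\tau t)\le\tfrac12\mathcal O(t)+C(t/r+r)\mathcal M(t)+C\Lambda .
\]
Let $t_j=\tau^jr$, and let $n\le C|\ln d|$ be the last index with $t_n\ge2d$. The means of $f$ on $B_{t_j}$ and $B_{t_{j+1}}$ differ by at most $C\mathcal O(t_j)$. Summing the last inequality, we obtain for $l\le n$
\[
\mathcal M(t_l)\le C\mathcal M(r)+C\sum_{j<l}(\tau^j+r)\mathcal M(t_j)+Cn\Lambda .
\]
Since $\sum_{j<n}(\tau^j+r)\le C$, the discrete Gronwall inequality gives
\[
\mathcal M(t_n)\le C\mathcal M(r)+C\Lambda|\ln d| .
\]
By \eqref{Z} and \eqref{step2} with $s=|z'|+r+\sqrt{\ve_m}\asymp\sqrt d$, we have $\mathcal M(r)\le C\Lambda d^{(\alpha-1)/2}$. So the root mean square of $Z$ on $\Omega_d(z')$ is at most $C\Lambda d^{(\alpha-1)/2}$. Lemma \ref{Lreg} and \eqref{Z} give \eqref{step3}.

\smallskip
{\bf Step 4.} By \eqref{step3}, $\delta^{1/2}|H|\le C+C\Lambda\delta^{\alpha/2}$ in $\Omega_R$. For a small constant $d_1$, use this where $\delta\le d_1$ and use \eqref{crude} elsewhere. This gives $\Lambda\le C/d_1+C\Lambda d_1^{\alpha/2}$. Fixing $d_1$ small enough, we obtain $\Lambda\le C$. The theorem follows from \eqref{step1}, \eqref{Z} and \eqref{step3}.
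\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

It remains to solve the linear system in \eqref{dec}. The outcome is as follows.

\begin{theorem}\label{TV}
For sufficiently small $\ve$, problem \eqref{max} has a unique solution. It satisfies $\|E\|\le C$. The voltages $V_m=\lambda_m(E)$ satisfy $|V_m|\le C/|\ln\ve_m|$ and \eqref{V}.
\end{theorem}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
By Theorem \ref{TV}, a fixed multiple of $(E,H)$ satisfies the hypotheses of Theorem \ref{Tloc} in every gap. This gives both expansions. Outside the sets $\Omega_R^m$, Lemma \ref{Lreg} applies with a radius independent of $\ve$, so $E$ and $H$ are bounded there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By \eqref{V} and Cramer's rule, $\mathbb FV=b^*+O(\ve^\beta)$. Since $|V_n|\le C/|\ln\ve|$ for every $n$, the $m$-th row gives $\mathcal C_mV_m=b_m^*+O(|\ln\ve|^{-1})$. Moreover $|\nabla v_m|=\delta^{-1}+O(1)$, and $|\mathcal H_m|$ attains its maximum in a disc of fixed radius. The two rates now follow from Theorems \ref{T1} and \ref{T2}.

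For a plane wave, the symmetry of $\mathcal N$ and the integral formula for the far-field pattern \cite[Chapter 6]{CK} give
\begin{equation}\label{rec}
\ell(F)=\langle\mathcal NF,E^{\rm in}\rangle-\langle\nu\times\curl E^{\rm in},F\rangle=4\pi\,p\cdot F_\infty(-\theta).
\end{equation}
This proves \eqref{far}. Suppose that $E^*_{m,\infty}\equiv0$. By Rellich's lemma and analyticity, $E_m^*=0$ in the connected set $\Omega^*$. Then $\Theta_m^*\in X^*\subset L^2$, which is false because $\int_{B_R'}dx'/\delta^*=\infty$. As $E^*_{m,\infty}$ is tangential, $b_m^*$ is therefore a nontrivial analytic function on the connected manifold of orthonormal pairs. Its zero set is closed and has measure zero.
\end{proof}

\section{Proof of Theorem \ref{TV}}\label{S4}

We first prove Proposition \ref{Pstab}, and then compute every entry of the system \eqref{dec}. The first lemma holds for both configurations. It says that solutions in $X_0$ carry little energy near the contacts.

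\begin{lemma}\label{Ldecay}
There is $\sigma\in(0,1)$ with the following property. Let $W\in X_0$ and $\mu_0,\mu_1\ge0$. Suppose that $|a(W,F)|\le(\mu_0+\mu_1s)\|F\|$ whenever $\sqrt{\ve_m}\le s\le R$ and $F\in X_0$ vanishes off $\Omega_s^m$. Then, for these $s$,
\[
\|W\|_{\Omega^m_s}\le Cs^\sigma(\|W\|+\mu_1)+C\mu_0 .
\]
\end{lemma}

\begin{proof}
Write $W=\nabla\varphi+Y$ as in Lemma \ref{Lsplit}, and put
\[
\mathcal E(s):=\|W\|^2_{\Omega_s}+\|\delta^{-1/2}Y\|^2_{L^2(\Omega_s)} .
\]
By \eqref{hardy}, $\mathcal E(s)\le C\|W\|_{\Omega_s}^2$. We test with $F=\chi_s\overline Y-\nabla(\chi_s\overline\varphi)\in X_0$, in which the sign of the gradient part is reversed. Then $\|F\|^2\le C\mathcal E(2s)$ and
\begin{align*}
a(W,F)={}&\int\chi_s\big(|\curl W|^2+k^2|W|^2\big)-2k^2\int\chi_sW\cdot\overline Y\\
&+\int\big(\curl W\cdot(\nabla\chi_s\times\overline Y)+k^2\overline\varphi\,W\cdot\nabla\chi_s\big).
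\end{align*}
The second integral is $O(s)\mathcal E(2s)$. The third is taken over $\Omega_{2s}\setminus\Omega_s$, where $|\nabla\chi_s|\le C\delta^{-1/2}$. Using \eqref{fibre} for $\varphi$, we find for $s\le R/2$ that
\[
\mathcal E(s)\le C\big(\mathcal E(2s)-\mathcal E(s)\big)+Cs\,\mathcal E(2s)+C(\mu_0+\mu_1s)\mathcal E(2s)^{1/2}.
\]
Move the term $C\mathcal E(s)$ to the left and apply Young's inequality. For $s$ below a fixed constant this gives
\[
\mathcal E(s)\le4^{-\sigma}\mathcal E(2s)+C(\mu_0+\mu_1s)^2
\]
with a fixed $\sigma\in(0,1)$. Iteration completes the proof.
\end{proof}

Next we compare the two configurations. From now on $X_0$ refers to the separated conductors. Put $\rho:=\ve^{1/5}$, and let $[F]$ denote the $H(\curl)$ norm of $F$ on the union of the sets $\Omega^m_{3\rho}$ of its own configuration.

\begin{lemma}\label{Ltrans}
There are linear maps $\mathcal S:X_0\to X^*$ and $\mathcal T:X^*\to X_0$, of norm at most $C$, which do not change fields near $\partial B$. For $F\in X^*$ and $G\in X_0$, they satisfy
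\begin{gather}
\|G\|\le C\|\mathcal SG\|+C[G],\label{t1}\\
|a(\mathcal TF,G)-a(F,\mathcal SG)|\le C\rho\|F\|\|G\|+C[F][G],\label{t2}\\
|\ell_m^*(\mathcal SG)-\ell_m(G)|\le C\rho\|G\|,\qquad|\ell_m(\mathcal TF)-\ell_m^*(F)|\le C\rho\|F\| .\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mathcal B_t:=\bigcup_mB_t(p_m)$. The sets $\overline{D_i^*}\setminus\mathcal B_{\rho/4}$ are at mutual distance at least $c\rho^2$. Consider the map equal to $\mathcal R_ix-x$ on the $i$-th of them, and to $0$ outside a fixed ball slightly smaller than $B$. It is bounded by $\ve$ and has Lipschitz constant at most $C\ve\rho^{-2}=C\rho^3$. Extend it to $\R^3$ with the same bounds up to a constant, and add the identity. This gives a bi-Lipschitz map $\Psi$ of $B$ onto itself with
\[
|\Psi(x)-x|\le C\ve,\qquad|\nabla\Psi-\mathrm{Id}|\le C\rho^3,\qquad\Psi=\mathcal R_i\ \text{ on }\overline{D_i^*}\setminus\mathcal B_{\rho/4}.
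\]
By injectivity, a point $x\notin\mathcal B_{\rho/3}$ lies in $\overline{D^*}$ if and only if $\Psi(x)\in\overline D$.

The pull-back $\Psi^\#G:=(\nabla\Psi)^TG\circ\Psi$ is an isomorphism of $H(\curl;B)$, with
\[
\curl\Psi^\#G=\det\nabla\Psi\,(\nabla\Psi)^{-1}(\curl G)\circ\Psi .
\]
A change of variables therefore gives
\begin{equation}\label{cv}
|a(\Psi^\#G_1,\Psi^\#G_2)-a(G_1,G_2)|\le C\rho^3\int_B\big(|G_1||G_2|+|\curl G_1||\curl G_2|\big).
\end{equation}

Let $QG:=G-\sum_m\Pi^m_\rho G$, and define $Q^*$ in the same way. Both produce fields that vanish in $\mathcal B_{\rho/2}$. Set
\[
\mathcal SG:=\Psi^\#QG,\qquad\mathcal TF:=(\Psi^\#)^{-1}Q^*F .
\]
These fields vanish in $D^*$ and $D$ respectively, and also in $\mathcal B_{\rho/3}$. Since $\sqrt{\ve_m}\ll\rho$, we have $\lambda_m(\mathcal TF)=0$. The boundedness of $\mathcal S$, $\mathcal T$ and estimate \eqref{t1} follow from \eqref{cut}.

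By \eqref{cut} again, replacing $a(\mathcal TF,G)$ by $a(\mathcal TF,QG)$ and $a(F,\mathcal SG)$ by $a(Q^*F,\mathcal SG)$ costs at most $C[F][G]$. The two new quantities are compared by \eqref{cv}. This proves \eqref{t2}.

By \eqref{ellm}, $\ell_m(G)=a(\Theta_m,QG)+O(\rho)\|G\|$. In the part of the gap outside $\mathcal B_{\rho/3}$ we have $\delta\ge c\rho^2$. So the explicit formula for $\Theta_m$ gives, outside $\mathcal B_{\rho/3}$,
\[
|\Theta_m|\le C\rho^{-2},\qquad|\Psi^\#\Theta_m-\Theta_m^*|+|\curl(\Psi^\#\Theta_m-\Theta_m^*)|\le C\ve\rho^{-4}=C\rho .
\]
Together with \eqref{cv}, this shows that $a(\Theta_m,QG)=\ell_m^*(\mathcal SG)+O(\rho)\|G\|$. The same bounds give $\ell_m(\mathcal TF)=\ell_m^*(Q^*F)+O(\rho)\|F\|$, and $\ell_m^*(F-Q^*F)=O(\rho)\|F\|$ by \eqref{ellm}. This proves \eqref{t3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstab}]
It suffices to bound $\|W\|$ by $C$ times the dual norm of $a(W,\cdot)$. Indeed, the map is then injective with closed range, and the range is dense because $a$ is symmetric.

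\smallskip
{\bf Step 1. The touching configuration.} Suppose that $W\in X^*$ and $a(W,\cdot)=0$ on $X^*$. By \eqref{im}, $W=0$ outside $B$. By \eqref{whole}, $\curl\curl W=k^2W$ in $\Omega^*$, so $W$ is analytic there. Hence $W=0$ by (H1).

If the bound fails, there are $W^j\in X^*$ with $\|W^j\|=1$ and $a(W^j,\cdot)\to0$ in the dual norm. By the uniqueness just proved, $W^j\rightharpoonup0$. Let $\psi\ge0$ be smooth and supported in a sufficiently small ball away from the contact points. Then $\psi\overline{W^j}\in H_0(\curl;U)$ for a bounded Lipschitz domain $U\subset\Omega^*$. Write
\[
\psi\overline{W^j}=\nabla\phi^j+Z^j,\qquad\phi^j\in H_0^1(U),\quad\dv Z^j=0\ \text{ in }U .
\]
The space $H_0(\curl;U)\cap H(\dv;U)$ embeds compactly into $L^2(U)$ \cite{W}, so $Z^j\to0$ in $L^2$. Taking $G=\nabla\phi^j$ in \eqref{whole} gives $\int W^j\cdot\nabla\phi^j\to0$. Hence $\int\psi|W^j|^2\to0$ for every such $\psi$. Taking $G=\psi\overline{W^j}$ then gives $\int\psi|\curl W^j|^2\to0$.

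Thus $W^j\to0$ in $H(\curl)$ away from the contacts. By Lemma \ref{Ldecay}, the upper limit of the norm of $W^j$ on each $\Omega_s^{m*}$ is at most $Cs^\sigma$. For small $s$ this contradicts $\|W^j\|=1$.

\smallskip
{\bf Step 2. Separated conductors.} Let $W\in X_0$, and let $\mu_0$ be the norm of $a(W,\cdot)$ on $X_0$. By \eqref{t2} and Step 1,
\[
\|\mathcal SW\|\le C(\mu_0+\rho\|W\|+[W]).
\]
Lemma \ref{Ldecay} gives $[W]\le C\rho^\sigma\|W\|+C\mu_0$. By \eqref{t1}, $\|W\|\le C\mu_0+C\rho^\sigma\|W\|$, and the last term is absorbed for small $\ve$.
\end{proof}

In particular, $E_m^*=\Theta_m^*+W_m^*$ solves \eqref{Estar}. The difference $W$ of two solutions satisfies $a(W,F)=0$ for all $F\in X^*$ that vanish near the contacts. Such $F$ are dense by \eqref{cut}, so $W=0$.

\begin{lemma}\label{Lentries}
The limits in \eqref{astar} exist, and with $\beta=\sigma/5$,
\[
a_{mn}=\mathbf 1_{m=n}\,\mathcal C_m+a^*_{mn}+O(\ve^\beta),\qquad b_m=b_m^*+O(\ve^\beta).
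\]
\end{lemma}

\begin{proof}
{\bf Step 1. The bounded parts.} By \eqref{ellm} and Lemma \ref{Ldecay}, $[W_n^*]\le C\rho^\sigma$. For $G\in X_0$, estimates \eqref{t2} and \eqref{t3} give
\[
a(W_n-\mathcal TW_n^*,G)=-\ell_n(G)+\ell_n^*(\mathcal SG)+O(\rho^\sigma)\|G\|=O(\rho^\sigma)\|G\| .
\]
By Proposition \ref{Pstab}, $\|W_n-\mathcal TW_n^*\|\le C\rho^\sigma=C\ve^\beta$. Since $\ell$ depends only on the trace on $\partial B$, the expansion of $b_n$ follows. Using \eqref{t3} once more,
\begin{equation}\label{e1}
a(E_m,E_n)=a(\Theta_m,E_n)=a(\Theta_m,\Theta_n)+\ell_m^*(W_n^*)+O(\ve^\beta).
\end{equation}
On the other hand, $a_s(\Theta_m^*,F)\to\ell_m^*(F)$ as $s\to0$ for every $F\in X^*$, and $a(W_m^*,W_n^*)=-\ell_n^*(W_m^*)$. Therefore
\begin{equation}\label{e2}
a_s(E_m^*,E_n^*)=a_s(\Theta_m^*,\Theta_n^*)+\ell_m^*(W_n^*)+o(1).
\end{equation}
For $m\ne n$, the first terms on the right of \eqref{e1} and \eqref{e2} vanish, and we are done.

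\smallskip
{\bf Step 2. The divergent part.} Integrating first in $x_3$, we write
\[
a(\Theta_m,\Theta_m)=\int L\,dx'-k^2\int\frac{\eta^2\,dx'}{\ve_m+q},
\]
where
\[
L:=\int_{h_2}^{\ve_m+h_1}\big(|\nabla\eta\times\nabla v|^2-k^2\eta^2|\nabla_{x'}v|^2\big)dx_3-k^2\eta^2\Big(\frac1\delta-\frac1{\ve_m+q}\Big).
\]
The same formula, with stars and restricted to $\{q^*>s\}$, gives $a_s(\Theta_m^*,\Theta_m^*)$. By \eqref{delta} and \eqref{v}, $|L|+|L^*|\le C/|x'|$. For $|x'|\ge\rho$ we have $|L-L^*|\le C\ve\rho^{-4}$. Hence $\int L=\int L^*+O(\rho)$.

Write $q(\vartheta)=q(\cos\vartheta,\sin\vartheta)$, so that $\int_0^{2\pi}d\vartheta/(2q(\vartheta))=2\pi/\kappa_m$. In polar coordinates, for small $s$,
\[
\int\frac{\eta^2\,dx'}{\ve_m+q}=\mathcal C_m+\Gamma(q)+O(\ve),\qquad\int_{q^*>s}\frac{\eta^2\,dx'}{q^*}=\frac{2\pi|\ln s|}{\kappa_m^*}+\Gamma(q^*),
\]
where
\[
\Gamma(q):=\int_0^{2\pi}\Big(\frac12\ln\big(R^2q(\vartheta)\big)+\int_R^{2R}\eta^2\,\frac{dr}r\Big)\frac{d\vartheta}{q(\vartheta)} .
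\]
Finally, $\Gamma(q)=\Gamma(q^*)+O(\ve)$. Inserting these formulas into \eqref{e1} and \eqref{e2} proves the case $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Every $\mathcal C_m$ is at least $c|\ln\ve|$. So for small $\ve$, any matrix $\mathbb M=\operatorname{diag}(\mathcal C_m)+O(1)$ is invertible, with $|\mathbb M^{-1}|\le C/|\ln\ve|$. The $m$-th row of $\mathbb M\xi=\zeta$ then gives
\begin{equation}\label{row}
\mathcal C_m|\xi_m|\le C|\zeta| .
\end{equation}
By Lemma \ref{Lentries}, this applies to $(a_{mn})$. Hence \eqref{dec} has a unique solution, and $|V_m|\le C/\mathcal C_m$. Since $\|E_m\|\le C\mathcal C_m^{1/2}$, we get $\|E\|\le C$.

Lemma \ref{Lentries} also gives $\mathbb F(V-\mathbb F^{-1}b^*)=O(\ve^\beta)$. Applying \eqref{row} with $\mathbb M=\mathbb F$ and using Cramer's rule, we obtain \eqref{V}.
\end{proof}

\section{An example of two adjacent balls}\label{S5}

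Let $D_1$ and $D_2$ be the balls of radii $r_1$ and $r_2$ centred at $(0',\ve+r_1)$ and $(0',-r_2)$. Put $\kappa:=1/r_1+1/r_2$. In this case both profiles are explicit.

\begin{example}
Let $E^{\rm in}=p\,e^{ik\theta\cdot x}$ with $(\theta,p)$ orthonormal. For small $\ve$ and $x\in\Omega_R$,
\[
E=V\nabla v+O(1),\qquad H=-\frac{ikV}{\kappa}\ln\Big(1+\frac{\kappa|x'|^2}{2\ve}\Big)\frac{(-x_2,x_1,0)}{|x'|^2}+O\big(\delta^{\frac{\alpha-1}2}\big),
\]
with
\[
V=\frac{p_3\,g(\theta_3)+O(\ve^\beta)}{2\pi|\ln\ve|/\kappa+a_{11}^*}.
\]
Here $g$ is independent of $\ve$, analytic on $(-1,1)$ and not identically zero, and we set $g(\pm1)=0$. If $p_3=0$, then $V=0$ and $E$ stays bounded.
\end{example}

\begin{proof}
We have $M=1$ and $q=\kappa|x'|^2/2$. The expansions follow from Theorems \ref{T1}, \ref{T2} and Lemma \ref{Lprof}, once $b_1^*$ is identified. Take $B$ centred at the origin. By uniqueness, $E_1$ and $E_1^*$ are invariant under all rotations and reflections that fix the $x_3$-axis pointwise. Their far-field patterns are tangential. Hence they vanish at the poles, and elsewhere they equal $e_3-\hat x_3\hat x$ times a function of $\hat x_3$.

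By \eqref{rec}, $b_1^*=p_3\,g(\theta_3)$ with $g$ analytic on $(-1,1)$, and $g\not\equiv0$ by Corollary \ref{Cor}. For the same reason $b_1=0$ when $p_3=0$, and then $V=0$ by \eqref{dec}.
\end{proof}

\section{Appendix: The proofs of Lemmas \ref{Lreg}--\ref{Lprof}}

\subsection{Local estimates}
\begin{proof}[Proof of Lemma \ref{Lreg}]
Let $U$ be a bounded smooth domain and $1<p<\infty$. A field with $\nu\times G=0$ on $\partial U$, or with $\nu\cdot G=0$ on $\partial U$, satisfies \cite{AS}
\[
\|G\|_{W^{1,p}(U)}\le C\big(\|G\|_{L^p(U)}+\|\dv G\|_{L^p(U)}+\|\curl G\|_{L^p(U)}\big).
\]
We use this with $U=\mathcal R_i(2B\setminus\overline{D_i^*})$, so that $C$ is independent of $\ve$. Take cutoffs $\psi_1,\psi_2$ supported in $B_t(x)$, with gradients $O(1/t)$, such that $\psi_2(x)=1$ and $\psi_1=1$ on the support of $\psi_2$. Put $\mathcal DF=(\dv F,\curl F)$. The cases $p=2$ and $p=6$, with the Sobolev and Morrey inequalities, give
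\begin{align*}
\|\psi_1F\|_{L^6}&\le C\big(t^{-1}\|F\|_{L^2(A)}+\|\mathcal DF\|_{L^2(A)}\big),\\
|F(x)|&\le Ct^{1/2}\big(t^{-1}\|\psi_1F\|_{L^6}+\|\psi_1\mathcal DF\|_{L^6}\big).
\end{align*}
The first assertion follows. For the second, apply these two inequalities to both $E$ and $H$, using $|\mathcal DE|=k|H|$, $|\mathcal DH|=k|E|$ and $\nu\cdot H=0$.
\end{proof}

\subsection{Decay estimates and the magnetic profile}
\begin{proof}[Proof of Lemma \ref{Losc}]
Suppose first that $K=0$; we may take $w$ real. This case follows the Harnack argument of Li and Yang \cite{LY}. Let $t\le S/4$ be an admissible radius, and consider the region $t/2<|x'|<4t$. In setting (b), the weight is comparable to $t^2$ there. In setting (a), we change variables to $(x',t^2v(x))$ and reflect evenly in the last variable. In either case $w$ solves a uniformly elliptic equation in divergence form with bounded measurable coefficients, on an annulus or on an annulus times $\R$.

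By the De Giorgi--Nash--Moser theory, nonnegative solutions in this region satisfy Harnack's inequality on $\{|x'|=t\}$ with a uniform constant. Local boundedness and the Poincar\'e inequality give
\[
\osc_{|x'|=t}w\le C\omega(\nabla w;4t).
\]
Testing with truncations of $w$ shows that its supremum and infimum over $U_t$ equal those over $\{|x'|=t\}$. For $t\le S/16$, apply Harnack's inequality to $w-\inf_{U_{4t}}w$ and to $\sup_{U_{4t}}w-w$. This gives $\osc_{U_t}w\le(1-c)\osc_{U_{4t}}w$. Caccioppoli's inequality gives $\omega(\nabla w;s)\le C\osc_{U_{2s}}w$. Hence, for some $\alpha\in(0,1/2)$,
\begin{equation}\label{hom}
\omega(\nabla w;s)\le C(s/S)^{2\alpha}\omega(\nabla w;S).
\end{equation}

In general, let $w_1\in H^1(U_t)$ agree with $w$ on $|x'|=t$ and have a solenoidal gradient. Testing with $\overline{w-w_1}$ gives $\omega(Z-\nabla w_1;t)\le2\omega(K;t)$. By \eqref{hom},
\[
\omega(Z;\tau t)\le C\tau^{2\alpha}\omega(Z;t)+C\tau^{-1}\omega(K;t)
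\]
whenever $\tau t$ is admissible. Fix $\tau$ with $C\tau^{2\alpha}\le\tau^\alpha/2$ and iterate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lprof}]
The smooth field
\[
K(y):=y^\perp\int_0^1\frac{t\,dt}{1+t^2q(y)}=y^\perp\frac{\ln(1+q)}{2q}
\]
has curl $1/(1+q)$, and $\omega(K;t)\le C\ln(2+t)$ in setting (b). For $S>1$, choose $w_S\in H_0^1(B_S')$ so that $Z_S=\nabla w_S+K$ is solenoidal. Then $\omega(Z_S;S)\le\omega(K;S)$, and Lemma \ref{Losc} gives
\[
\omega(Z_S;s)\le C\ln(2+s),\qquad1\le s\le S .
\]
Along a subsequence $S\to\infty$, the fields $Z_S$ converge weakly in $L^2_{\rm loc}$ to a solution $\mathcal H$ of the two equations in \eqref{prof}. Interior estimates for this elliptic system on the disc of radius $(1+|y|)/4$ about $y$ give the bounds on $\mathcal H$ and $\nabla\mathcal H$. The circulation of $\mathcal H$ around the unit circle is $\int_{B_1'}(1+q)^{-1}\ge c$, so $\|\mathcal H\|_\infty\ge c$.

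The difference of two solutions is a solenoidal gradient with $\omega(\cdot\,;S)\le C\ln(2+S)$. It vanishes by \eqref{hom}, on letting $S\to\infty$. If $q$ is radial, then $\dv((1+q)K)=0$, and so $\mathcal H=K$.
\end{proof}

\end{document}
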